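\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\One}{\mathbf 1}
\newcommand{\csm}{c^{SM}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[CSM classes of Bia\l ynicki-Birula cells]{Equivariant Chern-Schwartz-MacPherson classes of Bia\l ynicki-Birula cells: interpolation and transversality}
\author{Claude}
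\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus act on a smooth projective variety, with arbitrary fixed locus. For flag varieties, Rim\'anyi and Varchenko characterized the equivariant Chern-Schwartz-MacPherson classes of the attracting cells by three interpolation conditions. We determine the exact range of their theorem: it holds if and only if the attracting cells are transversal to the repelling sets. When this is the case and the fixed points are isolated, we give a formula for the classes. For GKM varieties we show that transversality already follows from the solvability of the interpolation problem, and that it can be read off from the weights.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant Chern-Schwartz-MacPherson (CSM) class of a Schubert cell can be recognized from its restrictions to the torus fixed points. Rim\'anyi and Varchenko \cite[Thms.~7.1, 8.1]{RV} proved that it is the only class satisfying a divisibility condition, a normalization, and a degree bound. These conditions are a local form of the axioms for the stable envelopes of Maulik and Okounkov \cite{MO}. They make sense for any torus action on a smooth projective variety $X$, with Bia\l ynicki-Birula cells in place of Schubert cells, and in this paper we find all actions for which the theorem remains true.

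Our main result, Theorem \ref{thm:main}, says that \emph{the CSM classes of the cells solve the interpolation problem if and only if the action is Morse-Smale}, that is, the attracting cells are transversal to the repelling sets. Nothing is assumed about the fixed locus, and the same equivalence holds for any closed union of cells. The harder direction is the necessity: a divisibility property of polynomials forces transversality.

Earlier extensions of \cite{RV} give sufficient conditions. Orbits of group actions with finitely many orbits are treated in \cite{FR,FRW}. For isolated fixed points, and under the standing assumptions of \cite{MO}, stable envelopes are identified with characteristic cycles in \cite[Rem.~3.5.3]{MO}; a proof for flag varieties is in \cite{AMSS}. The work closest to ours is that of Koncki \cite{K} and Koncki-Weber \cite{KW} in K-theory. For isolated fixed points they prove that motivic Chern classes of cells always satisfy two of the three axioms, and they obtain the third from a local product condition on the cells. That condition implies the Morse-Smale property. Our necessity statement applies in their setting too, see Corollary \ref{cor:K}.

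In Section \ref{sec:formula} we give a formula for the CSM classes of the cells of any Morse-Smale action with isolated fixed points. In Section \ref{sec:GKM} we prove that for GKM varieties the solvability of the interpolation problem is itself equivalent to the Morse-Smale property, and to a condition on weights. The examples of Section \ref{sec:ex} show that the main theorem reaches beyond orbit decompositions, that transversality cannot be replaced in general by a condition on weights and the closure order, and that the equivalence fails for a single cell.

The proof borrows Weber's degree estimate \cite{W}, the description of equivariant CSM classes by characteristic cycles \cite{AMSS}, the degeneration of a $\C^*$ action due to Drinfeld and Gaitsgory \cite{DG}, and Brion's positivity of equivariant multiplicities \cite{Br}. The degeneration produces a second $\C^*$ action. Applying positivity to the two actions in turn, we show that a minimal failure of transversality cannot cancel in cohomology.

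\section{Torus actions, equivariant cohomology, Bia\l ynicki-Birula cells}\label{sec:BB}

Let a torus $T$ act on a smooth connected complex projective variety $X$ of dimension $n$. Fix a cocharacter $\sigma:\C^*\to T$ with $X^\sigma=X^T$, and write $t\cdot m=\sigma(t)m$. The letters $F,G$ denote components of $X^T$. The normal bundle of $F$ splits as $N_F^+\oplus N_F^-$ according to the sign of the $\sigma$ weights. Put
\[
X_F^+=\{m\ |\ \lim_{t\to0}t\cdot m\in F\},\qquad X_F^-=\{m\ |\ \lim_{t\to\infty}t\cdot m\in F\}.
\]
By \cite{BB1} these sets are smooth and locally closed, and the limit maps $\pi_F^\pm:X_F^\pm\to F$ are locally trivial fibrations whose fibers are $T$ equivariantly isomorphic to those of $N_F^\pm$. The \emph{cell} of a point $p\in F$ is $\Omega_p=(\pi_F^+)^{-1}(p)$.

\begin{definition}
The action is \emph{Morse-Smale} if every cell $\Omega_p$ is transversal to every $X_G^-$, at all points of their intersection.
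\end{definition}

Flag varieties are Morse-Smale for every $\sigma$, regular or not: the cells are orbits of the unipotent radical of a parabolic subgroup, and the $X_G^-$ are orbits of the opposite parabolic subgroup.

Choose an equivariant embedding $X\subset\PP(E)$, and let $E=\bigoplus E_k$ be the decomposition by $\sigma$ weights. Define $k_F$ by $F\subset\PP(E_{k_F})$, and order the components totally so that $F>G$ whenever $k_F<k_G$. Then the sets $X_{\ge G}=\bigcup_{F\ge G}X_F^+$ and $X_{>G}=\bigcup_{F>G}X_F^+$ are open, and $X_G^-\setminus G\subset X_{>G}$.

Cohomology and Chow groups have rational coefficients. We write $c$ and $e$ for the equivariant total Chern class and Euler class. By the \emph{degree} of an element of $H_T^*(G)=H^*(G)\otimes H_T^*(pt)$ we mean its degree as a polynomial in the equivariant variables. The coordinate on a group $\C^*$ and its equivariant variable are denoted by the same letter. Since $e(N_G^-)$ is not a zero divisor, the Gysin sequence gives the exact sequence
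\begin{equation}\label{eq:gysin}
0\to H_T^{*-2\rk N_G^-}(X_G^+)\to H_T^*(X_{\ge G})\to H_T^*(X_{>G})\to0 .
\end{equation}

We will need coordinates near $G$. Let $U\subset X$ be the open set where the linear projection to $\PP(E_{k_G})$ is defined and its value does not lie in a fixed component other than $G$. Then $X_G^\pm\subset U\subset X_{\ge G}$ and $U^\sigma=G$. The preimages of affine open sets under the projection are $\sigma$ invariant affine open sets covering $U$; call them \emph{affine pieces}. By Luna's slice theorem \cite{Lu}, every $q\in G$ has an invariant analytic neighborhood which is equivariantly isomorphic to an invariant neighborhood of $0\in T_qX$, and which is the preimage of an open set under the quotient map of an affine piece by $\C^*$. We call it a \emph{chart}. In a chart
\[
t\cdot(x,z,y)=(t^ax,\,z,\,t^{-b}y),\qquad X_G^+=\{y=0\},\qquad X_G^-=\{x=0\},
\]
where $t^ax=(t^{a_i}x_i)_i$, $t^{-b}y=(t^{-b_j}y_j)_j$, and $a_i,b_j>0$. On the dual coordinates of covectors the action is $(\xi,\zeta,\eta)\mapsto(t^{-a}\xi,\zeta,t^b\eta)$. The charts cover $X_G^+\cup X_G^-$.

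\section{Classes defined by interpolation}\label{sec:axiom}

For $\alpha\in H^*(F)$ consider the following conditions on a class $\kappa\in H_T^*(X)$:
\begin{enumerate}[(I)]
\item $\kappa|_G$ is divisible by $c(N_G^+)$, for all $G$;
\item $\kappa|_F=\alpha\, c(N_F^+)e(N_F^-)$;
\item $\deg\kappa|_G<\codim G$, for all $G\ne F$.
\end{enumerate}
For isolated fixed points and $\alpha=1$ these are the conditions of \cite{RV}. The uniqueness argument below is that of \cite{MO}.

\begin{lemma}\label{lem:top}
Let $\delta\neq0$ satisfy (I). Then some $\delta|_G$ is non-zero, and for the largest such $G$ the class $\delta|_G$ is divisible by $c(N_G^+)e(N_G^-)$. In particular $\deg\delta|_G\ge\codim G$.
\end{lemma}

\begin{proof}
By \eqref{eq:gysin} and induction, such a $G$ exists and $\delta$ vanishes on $X_{>G}$. Hence $e(N_G^-)$ divides $\delta|_G=c(N_G^+)\beta$. In the graded ring $H_T^*(G)/(e(N_G^-))$ the class $c(N_G^+)=1+\cdots$ is not a zero divisor, so $e(N_G^-)$ divides $\beta$. Finally, the top degree part of $c(N_G^+)e(N_G^-)$ is the product of the $\codim G$ normal weights.
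\end{proof}

\begin{theorem}\label{thm:axiom}
At most one class satisfies (I)--(III). If $T=\C^*$, then such a class exists for all $X$, $F$ and $\alpha$.
\end{theorem}

\begin{proof}
For uniqueness apply Lemma \ref{lem:top} to the difference of two solutions.

By \eqref{eq:gysin}, every multiple of $e(N_G^-)$ is the restriction of a class on $X$ that vanishes on $X_{>G}$. Start with such a class $\kappa$ for $F$, satisfying (II), and correct it at the components $G<F$ in decreasing order. If $T=\C^*$, the graded ring $H^*(G)[t]/(e(N_G^-))$ is finite dimensional, so $c(N_G^+)$ is invertible in it. Moreover each of its elements has a representative of degree less than $\rk N_G^-$. So the correction can be chosen to make $\kappa|_G=c(N_G^+)\gamma$ with $\deg\gamma<\rk N_G^-$.
\end{proof}

When the solution exists we call it $\kappa_F(\alpha)$. For an isolated fixed point $p$ we put $\kappa_p=\kappa_{\{p\}}(1)$.

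\section{CSM classes and characteristic cycles}\label{sec:csm}

Let a torus act on a smooth quasi-projective variety $M$. An invariant constructible function $f$ has a CSM class $\csm(f)$ in the equivariant cohomology of $M$ \cite{O}. We put $\csm(V)=\csm(\One_V)$, and add a subscript when the acting torus is not $T$. We use the following known facts.

\begin{enumerate}[(A)]
\item (Functoriality \cite{O}.) The class $\csm(f)$ is linear in $f$, it commutes with proper push-forward and with restriction to open sets, and $\csm(M)=c(TM)$. By equivariant resolution of singularities, every $f$ is a linear combination of functions $h_*\One_{M'}$, with $M'$ smooth and $h:M'\to M$ projective and equivariant.

\item (Characteristic cycles \cite[Thm.~1.1]{AMSS}.) Expand $f=\sum n_V\Eu_V$ in Euler obstructions of subvarieties, and put $\CC(f)=\sum(-1)^{\dim V}n_V[T_V^*M]$, where $T_V^*M$ is the conormal variety. Let an extra $\C^*$ dilate the fibers of $T^*M$ with weight $-\hbar$, and let $C(f)$ be the restriction of the equivariant class of $\CC(f)$ to the zero section. Then $C(f)$ is homogeneous, and $C(f)|_{\hbar=1}=\csm(f)$.

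\item (Specialization \cite{Sa,Gi}.) Let $s:\XX\to\C$ be a smooth morphism, and $\tilde f$ a constructible function on $\XX\setminus\XX_0$. Its nearby cycle function
\[
\psi\tilde f(m)=\int_{B_\epsilon(m)\cap\XX_s}\tilde f\,d\chi\qquad(m\in\XX_0,\ \ 0<|s|\ll\epsilon\ll1)
\]
is constructible; here $B_\epsilon$ is a closed ball and $\chi$ is the Euler characteristic. We have $\CC(\psi\tilde f)=\lim_{s\to0}\CC(\tilde f|_{\XX_s})$. That is, the cycles on the right sweep out a cycle in the relative cotangent bundle, and $\CC(\psi\tilde f)$ is the intersection of its closure with the divisor $s=0$.
\end{enumerate}

Write $|\CC(f)|$ for the support of $\CC(f)$. We say that $f$ is \emph{characteristic} for a submanifold $L$ at $m\in L$ if $|\CC(f)|$ contains a non-zero covector at $m$ that is conormal to $L$. The indicator function of a closed submanifold $L'$ is characteristic for $L$ exactly where $L'$ fails to be transversal to $L$.

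The next lemma is \cite[Thm.~20]{W}, stated for non-isolated fixed points.

\begin{lemma}\label{lem:weber}
Let a product of tori $T'\times T''$ act on $M$, and let $f$ vanish on a component $K$ of $M^{T'}$. Then $\csm(f)|_K$ has degree less than $\codim K$ in the variables of $T'$.
\end{lemma}

\begin{proof}
For $f=h_*\One_{M'}$ as in (A) the localization formula reads
\begin{equation}\label{eq:loc}
\frac{\csm(f)|_K}{e(N_K)}=\sum_{K'}h_*\Big(c(TK')\,\frac{c(N_{K'})}{e(N_{K'})}\Big),
\end{equation}
where $K'$ runs over the $T'$ fixed components of $M'$ above $K$. Each fraction on the right is $1$ plus terms of negative degree in the variables of $T'$. A fiber of $h$ over $K$ has the same Euler characteristic as its fixed locus. So the right hand side is $\csm(f|_K)$ plus terms of negative degree. By linearity this holds for every $f$.
\end{proof}

For a constructible function $\phi$ on $F$, let $\phi^+$ be the function $\phi\circ\pi_F^+$ extended by zero to $X$. For example, $\One_{\{p\}}^+=\One_{\Omega_p}$.

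\begin{corollary}\label{cor:23}
The class $\csm(\phi^+)$ always satisfies (II) and (III), with $\alpha=\csm(\phi)$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:weber} gives (III). For (II) we may assume $\phi=h_*\One_{M'}$, with $T$ acting trivially on $M'$. On $X_{\ge F}$ the function $\phi^+$ is then the push-forward of $\One$ from the smooth variety $M'\times_FX_F^+$, and \eqref{eq:loc} gives (II).
\end{proof}

\section{Degeneration near a fixed component}\label{sec:deg}

Fix $G$, and consider the smooth variety $Y=X_G^+\times_GX_G^-$ with its projection $\rho:Y\to X_G^-$. The torus $A=\C^*_u\times\C^*_v$ acts on $Y$, through $\sigma(u)$ on the first factor and $\sigma(v)$ on the second. The fixed loci of $\C^*_v$ and $\C_u^*$ are copies of $X_G^+$ and $X_G^-$ respectively, and they meet in $G$.

\begin{lemma}\label{lem:deg}
To every $\sigma$ invariant constructible function $f$ on $X$ one can assign an $A$ invariant constructible function $f^\sharp$ on $Y$ with the following properties, where $m\in X_G^-$.
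\begin{enumerate}[(i)]
\item Substituting $u=v=t$ in $C_A(f^\sharp)|_G$ gives $C_\sigma(f)|_G$.
\item $f^\sharp=f$ on $X_G^+$.
\item If $f$ is not characteristic for $X_G^-$ at $m$, then neither is $f^\sharp$, and $f^\sharp$ is constant on $\rho^{-1}(m)$.
\item Suppose that near $m$ the function $f$ is the indicator function of a closed submanifold $L$ that is not transversal to $X_G^-$ at $m$. Then $f^\sharp$ is characteristic for $X_G^-$ at $m$, and $(-1)^{\dim L}\CC(f^\sharp)$ is effective over a neighborhood of $m$ in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Following \cite{DG}, let $\XX$ be the closure of
\[
\{(s,m_1,m_2)\ |\ s\ne0,\ m_2=s\cdot m_1\}\subset\C\times U\times U.
\]
At any point of $\XX$ the points $m_1,m_2$ lie in a common affine piece and have the same image in its quotient. If $s=0$, then all functions of negative weight vanish at $m_1$. So $m_1\in X_G^+$, and $m_1,m_2$ both lie in a chart centered at $\pi_G^+(m_1)$. In this chart $\XX$ is parameterized by
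\[
(s,x,z,y)\mapsto(s,m_1,m_2),\qquad m_1=(x,z,s^by),\qquad m_2=(s^ax,z,y).
\]
Thus $\XX\to\C$ is smooth, and $\XX_0=Y$. The action of $A$ extends to $\XX$ by $(s,m_1,m_2)\mapsto(vu^{-1}s,\,u\cdot m_1,\,v\cdot m_2)$. For $s\ne0$ put $\tilde f=f(m_1)=f(m_2)$. This function is $A$ invariant, and we define $f^\sharp=\psi\tilde f$.

(i) The diagonal of $A$ preserves $s$. Restrict the class of the closed-up cycle in (C) to $\C\times G$, and compare $s=0$ with $s=1$.

(ii) We may assume $f=\One_V$ with $V$ closed. Using $\tilde f=f(m_1)$, we see that $f^\sharp(x_0,z_0,0)$ is the Euler characteristic of
\[
V\cap\{|x-x_0|^2+|z-z_0|^2+|s^{-b}y|^2\le\epsilon^2\},\qquad0<s\ll\epsilon\ll1 .
\]
As $s\to0$ these sets form a decreasing subanalytic family of compact sets, so for small $s$ they have the homotopy type of their intersection. The intersection is the $\epsilon$-ball about $(x_0,z_0,0)$ in $V\cap X_G^+$, whose Euler characteristic is $f(x_0,z_0,0)$.

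(iii) Now use $\tilde f=f(m_2)$. A covector $(\xi,\zeta,\eta)$ at $m_2$ becomes $(s^a\xi,\zeta,\eta)$ in the coordinates of $\XX_s$. By assumption $|\xi|\le\mathrm{const}\cdot|(\zeta,\eta)|$ on $|\CC(f)|$ over a neighborhood of $m$. By (C), therefore, $\xi=0$ on $|\CC(f^\sharp)|$ over the $\rho$ preimage of a neighborhood of $m$. This gives the first claim. It also shows that, over this neighborhood, the subvarieties $V$ in the expansion $f^\sharp=\sum n_V\Eu_V$ are tangent to the vector fields $\partial/\partial x_i$. So they are invariant under translations in $x$, and so is $f^\sharp$.

(iv) Near $m$, the cycle $(-1)^{\dim L}\CC(f^\sharp)$ is a limit of conormal bundles. Hence it is effective, and its support contains all limits of their points. Let $(\xi,0,0)\neq 0$ be conormal to $L$ at $m$. Any limit as $s\to0$ of the covectors $(s^a\xi/|s^a\xi|,0,0)$ is non-zero and conormal to $X_G^-$.
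\end{proof}

\begin{lemma}\label{lem:prop}
Let $f$ be $\sigma$ invariant and constant on each cell $\Omega_q$, $q\in G$. Suppose that $f$ is not characteristic for $X_G^-$ at any point of $X_G^-\setminus G$. Then it is not characteristic at the points of $G$ either, and every covector of $|\CC(f)|$ based on $\Omega_q$, $q\in G$, is conormal to $\Omega_q$.
\end{lemma}

\begin{proof}
Split $f=\sum n_V\Eu_V$ as $f'+f''$, where $f''$ collects the terms with $V\subset\overline{X_G^+}$. Suppose that $|\CC(f')|$ contains a covector $(\xi,0,0)\ne0$ at a point $(0,z,0)$ of $G$. It is a limit of covectors $(\xi_k,\zeta_k,\eta_k)\in|\CC(f')|$ at points $(x_k,z_k,y_k)$ with $y_k\ne0$. Choose $t_k>0$ with $|t_k^{-b}y_k|=1$, so that $t_k\to0$. Acting by $t_k$ we obtain
\[
(t_k^{-a}\xi_k,\ \zeta_k,\ t_k^b\eta_k)\quad\text{at}\quad(t_k^ax_k,\ z_k,\ t_k^{-b}y_k).
\]
After rescaling to length one, a subsequence converges to a conormal covector of $X_G^-$ at a point outside $G$. This contradicts the assumption. So $f'$ is nowhere characteristic for $X_G^-$.

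By Lemma \ref{lem:deg}(ii) and (iii), $f'$ is constant on each $\Omega_q=\rho^{-1}(q)$. Then so is $f''$. Hence on $U$ we have $f''=\phi^+$ for a function $\phi$ on $G$, and $\xi=0$ on $|\CC(f'')|$. This proves the first claim.

If $|\CC(f)|$ contained a covector with $\xi\ne0$ at a point $(x,z,0)$, then acting by $t\to0$ and rescaling we would get a contradiction with the first claim.
\end{proof}

\section{An obstruction to divisibility}\label{sec:obs}

We need a version of the positivity of equivariant multiplicities \cite[Sec.~4.4]{Br}.

\begin{lemma}\label{lem:pos}
Let $\C^*$ act on a smooth quasi-projective variety $M$, and let $K$ be a fixed component with normal weights $w_1,\ldots,w_c$. Let $R\subset M$ be an invariant irreducible subvariety and $V$ an irreducible component of $R\cap K$. Put $\delta=\dim R-\dim V$. Assume that all points of $R$ near $V$ flow to $K$ as $t\to0$. Then in the refined restriction of $[R]$ to $K$, which lies in $A_*(R\cap K)[t]$, the coefficient of $[V]$ is a positive multiple of $w_1\cdots w_c\,t^{c-\delta}$.
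\end{lemma}

\begin{proof}
We may replace $M$ by an invariant affine open set meeting $V$. The coordinate ring of $R$ is then a non-negatively graded domain whose degree zero part is $\C[V]$. Take a homogeneous system of parameters over the field $\C(V)$, of degrees $d_1,\ldots,d_\delta>0$. After shrinking $V$, these are regular functions on $R$ with common zero set $V$. So $d_1\cdots d_\delta\, t^\delta[R]$ is a positive multiple of $[V]$ in $A_*^{\C^*}(R)$. The refined restriction of $[V]$ is $e(N_K)\cap[V]$, in which $[V]$ has coefficient $w_1\cdots w_c\,t^c$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $f$ be a $\sigma$ invariant constructible function vanishing on $X_G^+$. Let $S$ be the set of points of $X_G^-\setminus G$ at which $f$ is characteristic for $X_G^-$. Assume that
\begin{enumerate}[(1)]
\item $S$ is not empty, and the fibers of $\pi_G^-:S\to G$ have dimension at most one;
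\item near $S$, $f$ is the indicator function of a closed submanifold of pure dimension.
\end{enumerate}
Then $\csm_\sigma(f)|_G$ is not divisible by $c(N_G^+)$.
\end{proposition}

\begin{proof}
Let $P=\PP(T^*Y)$ be the bundle of cotangent lines, and let $\Lambda$ be the projectivization of the cycle $\CC(f^\sharp)$. As $P$ is the quotient of the complement of the zero section by the dilations, the $A$ equivariant class of $\Lambda$ is obtained from $C_A(f^\sharp)$ by substituting $\hbar=c_1(\OO(-1))$. Let $\Lambda^\circ$ be the part of $\Lambda$ over $\rho^{-1}(X_G^-\setminus G)$.

The conormal bundle of $X_G^-$ in $Y$ is the pull-back of $(N_G^+)^*$. Let $N_w\subset N_G^+$ be the summand of weight $w$, and put
\[
K_w=\PP(N_w^*),\qquad Q_w=K_w\times_GX_G^-\subset P .
\]
Each non-empty $Q_w$ is a component of the fixed locus of $\C^*_u$. The fixed locus of $\C^*_v$ in $Q_w$ is $K_w$. Its normal bundle is the pull-back of $N_G^-$, whose rank we call $r$.

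By Lemma \ref{lem:deg}(iv), the support $|\Lambda^\circ|$ meets some $Q_w$. Take the \emph{largest} such $w$, and write $K=K_w$, $Q=Q_w$, $W=|\Lambda^\circ|\cap Q$. By Lemma \ref{lem:deg}(iii), $W$ lies over $S$. Consider
\[
\Theta(u,v)=[\Lambda]|_K\in H^*(K)[u,v].
\]
It is obtained from $C_A(f^\sharp)|_G$ by substituting $\hbar=-wu+\gamma$, where $\gamma\in H^2(K)$ is the ordinary first Chern class of $\OO(-1)$.

\emph{Step 1: divisibility would imply $\Theta(t,t)=0$.} Suppose that $c(N_G^+)$ divides $\csm_\sigma(f)|_G$. Homogenizing, we find that $\prod(\hbar+\nu_i)$ divides $\hbar^kC_\sigma(f)|_G$ for some $k$, where the $\nu_i$ are the equivariant Chern roots of $N_G^+$. On $K$ this product becomes $e(N_G^+\otimes\OO(-1))$, which is zero because $\OO(-1)$ is a subbundle of $(N_G^+)^*$. The class $-wt+\gamma$ is not a zero divisor. So $\Theta(t,t)=0$ by Lemma \ref{lem:deg}(i). In the remaining steps we show that $\Theta(t,t)\neq0$.

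\emph{Step 2: positivity for $\C_u^*$.} A point $(x,z,y;[\xi:\zeta:\eta])$ of $P$ with $\xi\ne0$ flows, as $u\to0$, to a point of $Q_{w'}$ over $(0,z,y)$. Here $w'$ is the largest $a_i$ with $\xi_i\ne0$. Near $Q$ we have $w'\ge w$, and on $|\Lambda^\circ|$ we have $w'\le w$ by the choice of $w$. So all points of $|\Lambda^\circ|$ near $W$ flow to $Q$.

The refined restriction of $\Lambda^\circ$ to $Q\setminus K$ is a homogeneous element of $A_*^{\C_v^*}(W)[u]$. The group $A_*^{\C_v^*}(W)$ is spanned over $\Q[v]$ by invariant subvarieties \cite[Thm.~2.1]{Br}. It is even spanned by them over $\Q$. Indeed, $W$ has no fixed points, so each such subvariety $V$ carries a rational function of non-zero weight, whose divisor represents a non-zero multiple of $v[V]$. Hence the restriction has the form
\[
\sum_in_i\,u^{k_i}[W_i],\qquad n_i\in\Q,
\]
with distinct invariant irreducible subvarieties $W_i\subset W$. By Lemma \ref{lem:deg}(iv), the components of $\Lambda^\circ$ that meet $W$ have multiplicities of one sign. Forgetting $\C_v^*$ and applying Lemma \ref{lem:pos}, we see that all components of $W$ of dimension $d=\dim W$ occur among the $W_i$, and that their coefficients $n_i$ are non-zero and of one sign.

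\emph{Step 3: extension over $K$.} Let $\overline W_i$ be the closure of $W_i$ in $Q$. By the Gysin sequence of $K\subset Q$,
\begin{equation}\label{eq:theta}
\Theta=\sum_in_i\,u^{k_i}[\overline W_i]|_K+e(N_G^-)\,\beta
\end{equation}
for some $\beta\in H^*(K)[u,v]$. The set $V_i=\overline W_i\cap K$ is the image of $\overline W_i$ under the projection $Q\to K$, which is the limit map for $v\to\infty$. The non-empty fibers of $W_i\to K$ contain orbits and embed in fibers of $S\to G$. By (1), $V_i$ is thus irreducible of dimension $\dim W_i-1$.

The class $[\overline W_i]|_K$ is supported on $V_i$ and has codimension $r+\dim K-\dim W_i$, so its degree in $v$ is less than $r$. The same bound holds for $\Theta$. This follows from Lemma \ref{lem:weber}, since by Lemma \ref{lem:deg}(ii) the function $f^\sharp$ vanishes on the fixed locus $X_G^+$ of $\C_v^*$. But $e(N_G^-)$ has degree $r$ in $v$, with a non-zero number as leading coefficient. Therefore $\beta=0$.

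\emph{Step 4: positivity for $\C_v^*$.} Put $u=v=t$ in \eqref{eq:theta}, and take the component in $H_{2(d-1)}(K)[t]$ under Poincar\'e duality. Only the $W_i$ of dimension $d$ contribute. By Lemma \ref{lem:pos} for the inverse action of $\C^*_v$ on $Q$, the component is a power of $t$ times
\[
\sum_{\dim W_i=d}n_i\,n_i'\,[V_i],
\]
where the $n_i'$ are non-zero and of one sign. Up to sign this is a non-zero effective cycle on the projective variety $K$. So its homology class is not zero.
\end{proof}

\section{CSM classes coincide with $\kappa$ classes exactly for transversal cells}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T$ act on a smooth projective variety $X$, and let $Z\subset X$ be a Zariski closed union of cells, for example $Z=X$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every cell $\Omega_p\subset Z$ is transversal to every $X_G^-$.
\item For every cell $\Omega_p\subset Z$ the class $\csm(\Omega_p)$ satisfies (I).
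\item For every $F$ and every constructible function $\phi$ on $F$ supported in $Z$, the class $\kappa_F(\csm(\phi))$ exists, and
\[
\csm(\phi^+)=\kappa_F(\csm(\phi))\qquad\in H_T^*(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an observation. Let $f$ be a constructible function that is supported in $Z$ and constant on each cell. Suppose that all cells in $Z$ are transversal to $X_{G'}^-$ for all $G'\ge G$. Then
\begin{itemize}
\item[$(*)$] $f$ is nowhere characteristic for $X_G^-$, and over $X_{\ge G}$ every covector of $|\CC(f)|$ is conormal to the cell through its base point.
\end{itemize}
This follows by descending induction on $G$. Indeed, $|\CC(f)|$ lies over $Z$, and $X_G^-\setminus G\subset X_{>G}$. So the induction hypothesis and transversality show that $f$ is not characteristic along $X_G^-\setminus G$, and Lemma \ref{lem:prop} applies.

(a)$\Rightarrow$(c). By Corollary \ref{cor:23} and Theorem \ref{thm:axiom} we only need (I) for $f=\phi^+$. By $(*)$, the class of $\CC(f)$ vanishes on the complement of the zero section in the bundle $(N_G^+)^*\subset T^*X|_G$. By the Gysin sequence, $C(f)|_G$ is divisible by the Euler class of this bundle, which equals $\pm c(N_G^+)$ at $\hbar=1$.

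(c)$\Rightarrow$(b). Take $\phi=\One_{\{p\}}$.

(b)$\Rightarrow$(a). Suppose that (a) fails. Let $G$ be the largest component for which some cell in $Z$ is not transversal to $X_G^-$. Among these cells choose $\Omega_p$ so that the component $F\ni p$ is smallest. Then $F>G$, so $f=\One_{\Omega_p}$ vanishes on $X_G^+$. Let $S$ be as in Proposition \ref{prop:key}. It is a closed invariant subset of $X_G^-\setminus G$.

A point of $X_G^-\setminus G$ in $\overline\Omega_p\setminus\Omega_p$ lies in a cell of $Z$ belonging to a component smaller than $F$. That cell is transversal to $X_G^-$. By $(*)$ for the components above $G$, the point is not in $S$. Hence $S\subset\Omega_p$, and $S$ is exactly the non-empty set where $\Omega_p$ is not transversal to $X_G^-$. In particular assumption (2) of Proposition \ref{prop:key} holds.

To check (1), let $S'$ be an irreducible component of the fiber of $S$ over $q\in G$. Its closure in $X_G^-$ is $S'\cup\{q\}$. Some linear coordinate $g$ on $\Omega_p$, of positive weight, does not vanish identically on $S'$. If $\dim S'\ge2$, then $g$ extends to the normalization of $S'\cup\{q\}$, so it is bounded on $S'$ near $q$. But if $m\in S'$ and $g(m)\ne0$, then $t\cdot m\to q$ and $|g(t\cdot m)|\to\infty$ as $t\to\infty$. So $\dim S'\le1$.

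By Proposition \ref{prop:key}, $\csm(\Omega_p)$ violates (I) at $G$, even after restriction to $\sigma$.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $X^T$ be finite. Then $\csm(\Omega_p)=\kappa_p$ for all $p\in X^T$ if and only if the action is Morse-Smale.
\end{corollary}

The necessity carries over to the motivic Chern classes $mC_y$. Recall that these are additive, commute with proper push-forward, and equal $\lambda_y(T^*M)$ for smooth $M$. The hypothesis below is the K-theoretic form of (I), and is a consequence of the support axiom in \cite{K}.

\begin{corollary}\label{cor:K}
Let $X^T$ be finite. If $mC_y(\Omega_p)|_q$ is divisible by $\lambda_y((N_q^+)^*)$ for all $p,q\in X^T$, then the action is Morse-Smale.
\end{corollary}

\begin{proof}
Substitute $\exp(\epsilon\beta)$ for each character $\beta$, and $y=-\exp(-\epsilon)$. Laurent polynomials become power series in $\epsilon$ over $H_T^*(pt)$, and the lowest coefficient of $\lambda_y((N_q^+)^*)$ is $c(N_q^+)$. Now compute $mC_y(\Omega_p)|_q/\lambda_{-1}(T_q^*X)$ on resolutions, by localization and Riemann-Roch, rescaling the ordinary Chern roots by $\epsilon$. Since
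\[
\frac{1-\exp(-\epsilon(1+\tau))}{1-\exp(-\epsilon\tau)}\to\frac{1+\tau}{\tau}\qquad(\epsilon\to0),
\]
the limit is the expression \eqref{eq:loc}. Thus $mC_y(\Omega_p)|_q=\epsilon^n\csm(\Omega_p)|_q+O(\epsilon^{n+1})$. Comparing lowest coefficients gives condition (b) of Theorem \ref{thm:main}.
\end{proof}

\section{A formula for the classes}\label{sec:formula}

In this section $X^T$ is finite. Let $\lambda$ be the equivariant first Chern class of $\OO_{\PP(E)}(1)$. For a non-constant $\sigma$ orbit $O$, let $\mu(O)$ be the order of its stabilizer. For $p\ne q$ let $M_{pq}=(\Omega_p\cap X_q^-)/\C^*$ be the space of orbits from $p$ to $q$, and define the integers
\[
a_{pq}=\int_{M_{pq}}\deg\overline O\;d\chi(O)=(k_q-k_p)\int_{M_{pq}}\frac{d\chi}{\mu}.
\]

\begin{theorem}\label{thm:formula}
For a Morse-Smale action with isolated fixed points we have
\begin{equation}\label{eq:chev}
(\lambda-\lambda|_p)\,\csm(\Omega_p)=\sum_{q\ne p}a_{pq}\,\csm(\Omega_q),
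\end{equation}
and
\begin{equation}\label{eq:path}
\csm(\Omega_p)|_q=c(N_q^+)e(N_q^-)\sum\ \prod_{i=1}^l\frac{a_{p_{i-1}p_i}}{\lambda|_q-\lambda|_{p_{i-1}}},
\end{equation}
where the sum is over the sequences $p=p_0,\ldots,p_l=q$, $l\geq0$, with all $M_{p_{i-1}p_i}$ non-empty.
\end{theorem}

For flag varieties \eqref{eq:chev} is the Chevalley formula of \cite{Su,AMSS}. Sums over paths for the analogues of Schubert classes appear in \cite{GT}.

\begin{proof}
We first compute one more term in Lemma \ref{lem:weber}. We claim that for every $\sigma$ invariant $f$,
\begin{equation}\label{eq:sub}
\frac{\csm_\sigma(f)|_q}{e(T_qX)}=f(q)+\frac{I^+-I^-}{t}+O(t^{-2}),\qquad I^\pm=\int_{(X_q^\pm\setminus q)/\C^*}\frac f\mu\,d\chi .
\end{equation}
We may assume $f=h_*\One_{M'}$. By \eqref{eq:loc}, the coefficient of $1/t$ is $\sum_{K'}\chi(K')\sum_i1/w_i$, where the $w_i$ are the normal weights of $K'$. On a weighted projective space the integral of $1/\mu$ is the sum of the reciprocals of the weights, as only the coordinate points contribute. So the coefficient is the integral of $1/\mu$ over the orbits in $M'$ that start in $h^{-1}(q)$, minus the integral over those that end in $h^{-1}(q)$. Orbits contained in $h^{-1}(q)$ cancel, and the others map onto orbits in $X_q^\pm\setminus q$. The orbits above the orbit $O$ of a point $m$ form the quotient of $h^{-1}(m)$ by the stabilizer of $m$, and they contribute $\chi(h^{-1}(m))/\mu(O)$. This proves \eqref{eq:sub}.

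By Corollary \ref{cor:iso}, $\csm(\Omega_p)=\kappa_p$. The class $\delta=(\lambda-\lambda|_p)\kappa_p$ satisfies (I), and all its restrictions have degree at most $n$. Repeated use of Lemma \ref{lem:top} gives $\delta=\sum_qb_q\kappa_q$ with $b_q\in\Q$. By (II) and (III), the degree $n$ part of $\delta|_q$ is $b_q\,e(T_qX)$. So $b_p=0$. For $q\ne p$ restrict to $\sigma$. Then $\lambda|_q-\lambda|_p$ becomes $-(k_q-k_p)t$, and \eqref{eq:sub} gives $b_q=a_{pq}$. This proves \eqref{eq:chev}.

If $k_q\le k_p$, then \eqref{eq:path} holds, by (II) when $q=p$ and because $q\notin\overline\Omega_p$ otherwise. If $k_q>k_p$, restrict \eqref{eq:chev} to $q$, divide by $\lambda|_q-\lambda|_p$, and use induction on $k_q-k_p$.
\end{proof}

\section{CSM classes of cells in GKM varieties}\label{sec:GKM}

By Theorem \ref{thm:axiom}, the existence of the $\kappa$ classes says nothing about $X$ when $T=\C^*$. The situation is different for \emph{GKM varieties}, those for which $X^T$ is finite and the tangent weights at each fixed point are pairwise non-proportional. The closure of a one-dimensional $T$ orbit is then a smooth rational curve on which $\sigma$ flows from a fixed point $p$ to a fixed point $q$. We call it an \emph{edge} $p\to q$.

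\begin{theorem}\label{thm:GKM}
For a smooth projective GKM variety the following are equivalent.
\begin{enumerate}[(a)]
\item The action is Morse-Smale.
\item The classes $\kappa_p$ exist for all $p$.
\item For every edge $p\to q$, of weight $\alpha$, the weights of $N_q^+$ form, modulo $\Q\alpha$, a sub-multiset of the weights of $N_p^+$.
\end{enumerate}
In particular, if all the classes $\kappa_p$ exist, then they are the CSM classes of the cells.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (a)$\Rightarrow$(b).

(b)$\Rightarrow$(c). Along the edge we have $\kappa_p|_q\equiv\kappa_p|_p=c(N_p^+)e(N_p^-)$ modulo $\alpha$. By the GKM condition, the weights of $N_p^-$ and of $N_q^+$ are non-zero modulo $\alpha$. Now (c) follows from (I) and unique factorization in $H_T^*(pt)/(\alpha)$.

(c)$\Rightarrow$(a). Suppose that (a) fails. The proof of Theorem \ref{thm:main} provides $p$ and $q$ such that the set $S$ where $\Omega_p$ is not transversal to $X_q^-$ is non-empty and one-dimensional. As $S$ is $T$ invariant, a point $m\in S$ lies on an edge $p\to q$, which is a coordinate axis in $\Omega_p\cong N_p^+$. Let $\alpha$ be its weight, and let $T_c$ be the maximal compact subtorus of $\ker\alpha$. Let $D\subset\Omega_p$ be the affine hyperplane through $m$ parallel to the other axes. With origin $m$, it is a representation of $T_c$ without zero weights.

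The normal space $N$ of $X_q^-$ at $m$ is isomorphic to $N_q^+$ as a representation of $T_c$. Averaging local equations of $X_q^-$ over $T_c$ and restricting them to $D$, we get an equivariant holomorphic germ $g:(D,0)\to(N,0)$. It is a submersion along $g^{-1}(0)\setminus0$, but not at $0$. By (c) there is an equivariant linear surjection $\ell:D\to N$. In particular $\dim D\ge\dim N$, so $g$ defines an isolated complete intersection singularity which is not smooth.

Fix a small invariant ball in $D$. For small $\epsilon\ne0$ the zero scheme of $g+\epsilon\ell$ in this ball has finitely many singular points. They are fixed by the connected group $T_c$, so only $0$ can be singular. But $g+\epsilon\ell$ is a submersion at $0$. Hence the zero scheme is smooth, and it is the Milnor fiber of $g$. It has a single $T_c$ fixed point, so its Euler characteristic is $1$. This is impossible: the Milnor fiber of a non-smooth isolated complete intersection singularity has the homotopy type of a bouquet of a positive number of spheres of equal dimension \cite{Lo}.
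\end{proof}

\begin{example}
Let $X$ be toric, and orient the edges of its polytope by $\sigma$. The two-dimensional faces containing an edge $p\to q$ match the other edges at $p$ with the other edges at $q$, and this is the only matching that preserves weights modulo $\alpha$. So (c) says that no two-dimensional face contains a directed path of length three. Thus the classes $\kappa_p$ all exist if and only if every such face is a triangle, or a quadrilateral whose source and sink are opposite.
\end{example}

\begin{remark}
For actions of tori of higher rank that are not GKM, we do not have a criterion for the mere existence of the $\kappa$ classes.
\end{remark}

\section{Two examples}\label{sec:ex}

The cells of a Morse-Smale action with isolated fixed points form a stratification \cite{BB2}, and the converse is false \cite{GL}. The first example shows that not even the equivariant cohomology and the closure order together decide whether $\csm(\Omega_p)=\kappa_p$.

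\begin{example}\label{ex:1}
For $c\in\C$ consider the smooth threefold
\[
X_c=\{x_0^2\,y_0+(x_1^2-c\,x_0x_2)\,y_1+x_2^2\,y_2=0\}\subset\PP^2\times\PP^2,
\]
on which $T=\C^*$ acts with weight $i$ on $x_i$ and weight $-2j$ on $y_j$. The fixed points are the pairs $ij$ of coordinate points with $i\ne j$. The three quadrics define a finite flat map to the variety of flags in $\C^3$, and the cells are the preimages of the Schubert cells. So the cells form a stratification for all $c$. The closure order, the tangent weights, and the equivariant cohomology with its fixed point restrictions do not depend on $c$.

Transversality has to be checked only for the surfaces $\Omega_{01},\Omega_{12}$ against the surfaces $X_{10}^-,X_{21}^-$. The latter are open subsets of $\{x_2=0\}$ and $\{y_0=0\}$. On $\Omega_{12}$ the functions $x_2,y_0$ are coordinates. On $\Omega_{01}=\{x_0=y_1=1,\ y_2=0\}$ the coordinates are $x_1,x_2$, and $y_0=c\,x_2-x_1^2$. So $X_c$ is Morse-Smale if and only if $c\ne0$.

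The failure of (I) can be seen directly. At the point $21$ the local coordinates $x_0,x_1,y_0$ have weights $-2,-1,2$, and $\Omega_{01}=\{x_0^2y_0+x_1^2=c\,x_0,\ x_0\ne0\}$. For $c\ne0$ this is a smooth surface with the $y_0$ axis removed. For $c=0$ it is the isomorphic image of $\{x_0\neq0\}$ under the finite map $(x_0,\theta)\mapsto(x_0,x_0\theta,-\theta^2)$. We obtain
\[
\csm(\Omega_{01})|_{21}=\begin{cases}-2t(1+2t)&\text{if }c\ne0,\\-2t(1+t)&\text{if }c=0,\end{cases}\qquad\text{while}\quad c(N_{21}^+)=1+2t .
\]

For $c\ne0$ the cells are not the orbits of an algebraic group action. Indeed, a connected group of automorphisms acts on both factors $\PP^2$ and preserves the net spanned by the three quadrics. The only double lines in this net are $x_0^2$ and $x_2^2$. So the group preserves the divisor $\{x_2=0\}$, which meets the open cell.
\end{example}

The second example shows that the closed set $Z$ in Theorem \ref{thm:main} cannot be replaced by a single cell.

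\begin{example}
For the Segre embedding of $X_1$ we have $k_{ij}=i-2j$ and
\[
a_{01,10}=3,\qquad a_{01,21}=2,\qquad a_{01,20}=-2,\qquad a_{10,20}=a_{21,20}=1.
\]
The negative value comes from $M_{01,20}=(\C\setminus\{\pm1\})/\pm1$. Formula \eqref{eq:path} gives
\[
\csm(\Omega_{01})|_{20}=-4t^3\Big(\frac1{2t}+\frac3{4t^2}+\frac1{4t^2}\Big)=-4t-2t^2.
\]
Replace the action by its square, so that this class becomes $-8t(1+t)$. Linearize the line bundle $\OO(-1,-1)$ with weight $2k_{ij}-3$ at $ij$. This weight is $1$ at the point $20$ and negative at the other five points. Let $X$ be the projective completion of the line bundle, with $X_1$ as zero section.

Then $\Omega_{01}$ is also a cell of $X$. At the point $20$ its CSM class in $X$ restricts to $-8t^2(1+t)$, which is divisible by $c(N_{20}^+)=1+t$. At the other fixed points of $X_1$ the spaces $N^+$ are unchanged, and on the section at infinity the class vanishes. So $\csm(\Omega_{01})=\kappa_{01}$ in $H_T^*(X)$. However, $\Omega_{01}$ and $X_{20}^-$ intersect, and both lie in the zero section, so they are not transversal.
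\end{example}

\end{document}
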